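\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pcrit}{p_\mathsf{c}}
\newcommand{\pE}{p_\mathsf{E}}
\newcommand{\pEnew}{\tilde{p}_\mathsf{E}}

\begin{document}

\title{On the Modified Second Kahn--Kalai Conjecture:\\ A One-Round Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pcrit(H)$ be the edge density at which $G(n,p)$ has an even chance of
containing a copy of a graph $H$. Mossel, Niles-Weed, Sun and Zadik proved that
$\pcrit(H)\lesssim\pEnew(H)\log e(H)$, where $\pEnew(H)$ is their modified
subgraph expectation threshold. They deduced this from the spread lemma, whose
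usual proofs expose the random graph in about $\log e(H)$ rounds.

We give a short self-contained proof with no rounds and no induction. The edges
receive random powers of two as weights, a single product is minimized, and a
union bound finishes the argument. The same argument proves the spread lemma and
the Park--Pham theorem.
\end{abstract}

\maketitle

\section{Introduction}

How large must $p$ be for the random graph $G(n,p)$ to contain a prescribed
graph $H$? Write $\pcrit(H)$ for the least $p$ at which a copy of $H$ is present
with probability at least $1/2$.\footnote{The graph $H$ may vary with $n$, and
has at most $n$ vertices and at least one edge. We identify graphs with their
edge sets, so isolated vertices are ignored.} Let $M_{J,F}$ count the copies of
a graph $J$ in a graph $F$. Kahn and Kalai \cite{KK07} compared $\pcrit(H)$ with
\[
\pE(H)=\min\Big\{p:\ \E M_{J,G(n,p)}\ge\tfrac12\ \text{ for every }J\subseteq H\Big\}\,,
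\]
and their ``second'' conjecture is the bound
$\pcrit(H)\lesssim\pE(H)\log e(H)$, where $e(H)$ is the number of edges. Mossel,
Niles-Weed, Sun and Zadik \cite{MNSZ22} took into account how often each $J$
occurs in $H$, and introduced
\begin{equation}\label{e:def}
\pEnew(H)=\min\Big\{p:\ \E M_{J,G(n,p)}\ge\tfrac12M_{J,H}\ \text{ for every }J\subseteq H\Big\}\,.
\end{equation}
This quantity lies between $\pE(H)$ and $\pcrit(H)$. Their main theorem is that
the conjectured bound holds with $\pEnew$ in place of $\pE$.

\subsection{Main result}

We give a new proof of that theorem, with an explicit constant.

\begin{theorem}[cf.\ {\cite[Theorem 1]{MNSZ22}}]\label{thm:main}
Every $H$ satisfies $\pcrit(H)\le40\,\pEnew(H)\,\big(1+2\log_2e(H)\big)$. In
particular, $\pcrit(H)\le120\,\pEnew(H)\log_2e(H)$ whenever $e(H)\ge2$.
\end{theorem}

The idea is as follows. Give the edges of $G(n,p)$ random weights. If no copy of
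$H$ is present, we can complete one by borrowing a set $T$ of edges from a given
copy $S\subseteq K_n$. We choose $T$ to minimize, essentially, the \emph{product}
of the number of borrowed edges and the weight of the remaining edges. If the
borrowed edges are then priced at about the ratio of these two quantities, $T$
lies in every lightest copy and carries over a third of its weight. Few sets can
be so conspicuous, and so a random $S$ is unlikely to contain a suitable $T$. The
factor $\log e(H)$ is the number of dyadic scales available to the price.

\subsection{Comparison with previous work}

The proof in \cite{MNSZ22} checks that a uniformly random copy of $H$ is spread,
and then quotes the spread lemma of \cite{ALWZ21,FKNP21}, where all of the
difficulty lies. We repeat their check in \S\ref{ss:basic}, and quote nothing.

The spread lemma has been reproved several times, for example by a coding
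argument \cite{Rao20} and by Bayesian resampling \cite{MNSZ25}. It also follows
from the theorem of Park and Pham \cite{PP24a}, whose proof was simplified by
Park and Vondr\'ak \cite{PV23} and by Tran and Vu \cite{TV24}; see
\cite[\S3.1]{CC26} for a recent account. These proofs share one plan. A sparse
random set is shown to shrink the members of the family by a constant factor.
This step is repeated on the family of leftover fragments, and the losses from
the successive rounds are controlled. The shortest version we know, that of Tran
and Vu, organizes the repetition as an induction with a strengthened hypothesis.
It separates large fragments from small ones and good samples from bad ones, and
then transfers the result from sets of fixed size to the binomial model. The
proof below needs none of these steps. It uses one sample, and it never modifies
the family of copies. (The constant in \cite{TV24} is asymptotically better than
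ours.)

Our argument is nevertheless a descendant of that of Park and Pham. We take from
\cite{PP24a} the idea that a minimally chosen fragment, once added to the random
set, lies in every solution and is therefore cheap to specify. Fragments that
involve weights or several scales appear in the work on selector processes
\cite{PP24b,Pha24}. Lightest members under random weights are studied in
\cite{FKNP21}, by means of the iteration, and resetting a weight while the others
stay fixed is familiar from the isolation lemma \cite{MVV87}. What is new here,
as far as we know, is the product objective in Lemma~\ref{l:main}. It selects the
fragment and its scale together, and this is what removes the iteration.

Two recent developments are related, though not used here. Li \cite{Li26} and
Fang and Wang \cite{FW26} gave short Fourier arguments about spread measures.
Their results concern covering by unions of sets and domination after thinning,
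rather than the logarithmic threshold bound. Also, a preprint of OpenAI
\cite{Ope26} announces a proof of the second Kahn--Kalai conjecture itself, a
stronger statement that we do not address.

\section{Proofs}

\subsection{Notation and a basic calculation}\label{ss:basic}

Put $k=e(H)$ and $q=\pEnew(H)$. From now on, a \emph{copy} with no further
qualification is a copy of $H$ in $K_n$. Let $\bm H$ be a uniformly random copy,
and let $T$ be a nonempty set of edges of $K_n$. By symmetry, all $M_{T,K_n}$
copies of $T$ are equally likely to lie in $\bm H$, and exactly $M_{T,H}$ of them
do. Hence, as in \cite{MNSZ22},
\begin{equation}\label{e:spread}
\PP(T\subseteq\bm H)=\frac{M_{T,H}}{M_{T,K_n}}\le2q^{|T|}\,.
\end{equation}
The inequality is trivial if $M_{T,H}=0$. Otherwise it follows from
\eqref{e:def}, since $\E M_{T,G(n,q)}=M_{T,K_n}q^{|T|}$.

\subsection{The reweighting lemma}

Let $\Lambda$ be the set of powers of two in $[1,k^2]$, so that
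$|\Lambda|\le1+2\log_2k$. A \emph{weighting} $w$ assigns to each edge of $K_n$ a
value in $\Lambda\cup\{\infty\}$, and $w(A)$ denotes the total weight of a set
$A$. A copy is \emph{lightest} if no copy has smaller weight. We call a nonempty
set $T$ of edges
\begin{itemize}
\item \emph{heavy} if every lightest copy $B$ contains $T$ and satisfies
$w(B)<3|T|\,w(e)$ for all $e\in T$;
\item \emph{critical} if, for some $\lambda\in\Lambda$, it is heavy after the
weights of all its edges are reset to $\lambda$.
\end{itemize}
Every weighting has at most $8^t$ heavy sets of size $t$. Indeed, if we fix one
lightest copy $B$, then fewer than $3t$ of its edges satisfy $w(B)<3t\,w(e)$, and
each heavy set of size $t$ consists of such edges.

\begin{lemma}\label{l:main}
If all copies have infinite weight, then every copy $S$ contains a critical set.
\end{lemma}

\begin{proof}
Among all pairs $(A,T)$ with $A$ a copy and $\emptyset\ne T\subseteq A\cap S$,
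choose one that minimizes
\[
|T|\cdot\big(k+w(A\setminus T)\big)\,.
\]
Write $t=|T|$ and $v=k+w(A\setminus T)$. Comparison with the pair $(S,S)$ gives
$tv\le k^2$, and clearly $t\le k\le v$. Thus $1\le v/t\le k^2$, so there is
$\lambda\in\Lambda$ with $\lambda\le v/t<2\lambda$. Let $w'$ be obtained from $w$
by resetting the weights on $T$ to $\lambda$. Then
\[
w'(A)=v-k+\lambda t<3\lambda t\,.
\]
So $T$ is heavy for $w'$, and hence critical for $w$, provided that every copy
$B$ with $T\not\subseteq B$ has $w'(B)>w'(A)$.

Take such a $B$, and put $u=|B\cap T|<t$. If $u=0$, then $w'(B)=w(B)=\infty$.
Otherwise $(B,B\cap T)$ is one of the competing pairs, and minimality gives
\[
k+w(B\setminus T)\ \ge\ \frac{tv}{u}\ =\ v+(t-u)\,\frac vu\ >\ v+(t-u)\lambda\,.
\]
Adding $\lambda u-k$ to both ends yields $w'(B)>w'(A)$.
\end{proof}

\subsection{The proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
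Set $\delta=40q$ and $p=\delta|\Lambda|$. It suffices to show that
$\pcrit(H)\le p$, so we may assume $p<1$. Choose the weights independently of each
other and of $\bm H$, each taking every value in $\Lambda$ with probability
$\delta$, and the value $\infty$ with probability $1-p$. The edges of finite
weight form a graph $G$ with the law of $G(n,p)$.

Whether $T$ is critical depends only on the weights outside $T$. If it is, then
with conditional probability at least $\delta^{|T|}$ the weights on $T$ make it
heavy. Therefore
$\PP(T\text{ is critical})\le\delta^{-|T|}\,\PP(T\text{ is heavy})$. Since at
most $8^t$ sets of size $t$ are heavy,
\begin{equation}\label{e:count}
\sum_{T\ne\emptyset}q^{|T|}\,\PP(T\text{ is critical})
\ \le\ \sum_{t\ge1}\Big(\frac{8q}{\delta}\Big)^t\ =\ \frac14\,.
\end{equation}
If $G$ contains no copy, then $\bm H$ contains a critical set by
Lemma~\ref{l:main}. A union bound, together with \eqref{e:spread} and
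\eqref{e:count}, now gives
\[
\PP(G\text{ contains no copy})
\ \le\ \sum_{T\ne\emptyset}\PP(T\subseteq\bm H)\,\PP(T\text{ is critical})
\ \le\ \frac12\,.\qedhere
\]
\end{proof}

\begin{remark}
Graphs were used only in \eqref{e:spread}. Lemma~\ref{l:main} and
\eqref{e:count} hold, with the same proofs, when the copies are replaced by any
nonempty family $\mathcal H$ of nonempty subsets of a finite set $X$, each of size
at most $k$, and $q>0$ is any number with $p=40q|\Lambda|\le1$. Let $\mathcal B$
be the event that the $p$-random subset of $X$ formed by the elements of finite
weight contains no member of $\mathcal H$.

If some random member $\bm H$ of $\mathcal H$ satisfies
$\PP(T\subseteq\bm H)\le q^{|T|}$ for all $T$, then the last display gives
$\PP(\mathcal B)\le1/4$. This is the spread lemma. If instead
$\PP(\mathcal B)\ge1/2$, then by \eqref{e:count} some weighting in $\mathcal B$
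has $\sum_{T\text{ critical}}q^{|T|}\le1/2$, and by Lemma~\ref{l:main} every
member of $\mathcal H$ contains one of its critical sets. The existence of such a
cover is the Park--Pham theorem \cite{PP24a}, that is, the first Kahn--Kalai
conjecture.
\end{remark}

\end{document}
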